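\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\tell}{\widetilde{\ell}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ham}{{\rm Ham}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\om}{{\omega}}
\newcommand{\la}{{\lambda}}
\newcommand{\La}{{\Lambda}}
\newcommand{\MS}{{\medskip}}
\newcommand{\NI}{{\noindent}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On inessential circles in compact transformation groups}
\author{Claude}
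\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact semisimple Lie group $G$ acting effectively on one of its
coadjoint orbits $(M,\om)$ is a subgroup of $\Ham(M,\om)$. McDuff and
Tolman proved that this inclusion is injective on fundamental groups.
We give a short proof from the Bruhat decomposition and the hard
Lefschetz theorem. It uses neither holomorphic curves nor the
classification of simple groups, and it applies with $\Ham(M,\om)$
replaced by the space of all continuous self-maps of $M$. We also give
short uniform proofs of their two theorems on reversing nearly semifree
circle actions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question of when a circle of symmetries of a
manifold can be contracted. Its purpose is to give simple proofs of the
results of McDuff and Tolman in~\cite{MT}, beginning with their answer
to a question of Weinstein~\cite{Wei}. As usual, semisimple groups are
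taken to be connected. We write $\Hh$ for the space of continuous maps
$M\to M$ homotopic to the identity, with the compact-open topology.

\begin{theorem}\label{thm:coadj}
Suppose that $(M,\om)$ is a coadjoint orbit of a compact semisimple Lie
group $G$, and that the action on $M$ is effective. Then
$\pi_1(G)\to\pi_1(\Hh)$ is injective. In particular,
$\pi_1(G)\to\pi_1(\Ham(M,\om))$ is injective.
\end{theorem}

The second assertion, which follows from the first because
$G\subset\Ham(M,\om)\subset\Hh$, is \cite[Theorem~1.2]{MT}.
Vi\~na~\cite{Vina} had obtained a special case. We know of three earlier
proofs of the general case. The original one rests on the theorem of
McDuff--Slimowitz~\cite{MSlim} that a semifree Hamiltonian circle action
on a closed manifold does not contract in $\Ham(M,\om)$, and so on Hofer
geometry and holomorphic curves. Chaput, Manivel and Perrin~\cite{CMP}
compute the Seidel representation, using Peterson's description of the
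quantum cohomology of $M$. Closest to ours is the proof of Mart\'{\i}nez
Torres and Mundet i Riera~\cite{MM}, who showed that the result is
topological and holds for the homeomorphism group. They use the hard
Lefschetz theorem to turn it into an integrality question about the
cohomology of bundles over $S^2$. They then reduce to minimal orbits of
simple groups and treat these case by case, with computer calculations
in exceptional type.

We use the hard Lefschetz theorem as they do, but replace the rest of
their argument by one observation. Write a circle in a maximal torus as
a rational combination of the simple coroots. A contraction of this
circle in $\Hh$ sweeps each Schubert variety through an integral
homology class, and \emph{each of the rational coefficients occurs, up
to sign, as a Schubert coordinate of one of these classes}. The
coefficients are therefore integers, which says that the circle
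contracts in $G$.

\begin{example}\rm
Let $G=SO(3)$ and $M=S^2$. The coroot is the loop that makes two full
turns about an axis, and a contraction of this loop in $G$ sweeps a pole
once over the sphere. A contraction in $\Hh$ of the single turn would
have to sweep the pole through the class $\pm\frac12[S^2]$.
\end{example}

An effective circle action is called {\bf semifree} if it is free away
from its fixed points. The next statement, \cite[Proposition~1.3]{MT},
is not needed for our proof of Theorem~\ref{thm:coadj}. It follows from
the classical fact that the nonzero elements of $\pi_1(G)$ have
minuscule representatives (see \cite[\S1]{CMP}), and we include the
standard short argument for completeness.

\begin{proposition}\label{prop:semifree}
With $G$ and $M$ as in Theorem~\ref{thm:coadj}, each nonzero class in
$\pi_1(G)$ contains a circle subgroup whose action on $M$ is semifree.
\end{proposition}

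The other two theorems of~\cite{MT}, numbered 1.4 and 1.6 there, deal
with general actions. In the terminology of that paper, a circle
$\La\subset G$ is {\bf inessential} if its class in $\pi_1(G)$ is zero,
and $g\in G$ {\bf reverses} $\La$ if conjugation by $g$ inverts every
element of $\La$. A component of the fixed point set $M^\La$ is
{\bf semifree} if $\La$ acts semifreely near it. The action has
{\bf at most twofold isotropy} if every finite stabilizer in $\La$ has
order one or two.

\begin{theorem}\label{thm:local}
Suppose that a compact Lie group $G$ acts smoothly and effectively on a
connected manifold $M$, and that $\La\subset G$ is an inessential
circle. For each semifree component $F$ of $M^\La$, some element of $G$
reverses $\La$ and fixes every point of $F$.
\end{theorem}

\begin{theorem}\label{thm:two}
Suppose that a compact Lie group $G$ acts effectively and symplectically
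on a closed connected symplectic manifold $(M,\om)$. Every inessential
circle $\La\subset G$ with at most twofold isotropy is reversed by some
element of $G$.
\end{theorem}

\begin{remark}\rm
Compactness of $M$ is tacit in \cite[Theorem~1.6]{MT}, whose proof takes
a minimum of a component of the moment map. It cannot be dropped: the
circle $\diag(z^2,z^{-1},z^{-1})$ in $SU(3)$ has at most twofold
isotropy on $\C^3$, and no element of $SU(3)$ reverses it.
\end{remark}

In~\cite{MT} these two theorems depend on four statements about root
systems, each verified type by type. We need only the first of them,
and it follows in a few lines on writing the circle as a shortest sum of
coroots.

\section{Coadjoint orbits}\label{sec:coadj}

Here we prove Theorem~\ref{thm:coadj} and
Proposition~\ref{prop:semifree}. First we list the textbook facts that
will be used. Homology has integer coefficients throughout.

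Let $G$ be a compact connected Lie group with maximal torus $T$, and let
$\fg$ and $\ft$ be their Lie algebras. We identify
$\ell=\ker(\exp:\ft\to T)$ with $\pi_1(T)=H_1(T)$. Each root
$\eta\in\ft^*$ has a root vector $E_\eta\in\fg_\C$, on which $\exp\xi$
acts by $e^{2\pi i\eta(\xi)}$. It also determines a homomorphism
$\phi_\eta:SU(2)\to G$, whose restriction to the diagonal circle is the
{\bf coroot} $\eta^\vee\in\ell$. The Lie algebra of the image $G_\eta$
is generated by the real and imaginary parts of $E_\eta$, and $G_\eta$
contains an element $n_\eta$ which acts on $\ft$ by the reflection
$$
s_\eta(\xi)=\xi-\eta(\xi)\eta^\vee .
$$
For an invariant inner product we have
$\eta(\xi)=2(\eta^\vee,\xi)/(\eta^\vee,\eta^\vee)$. The coroots form a
root system. They generate a sublattice $\tell\subset\ell$, and the
inclusion of $T$ induces an isomorphism $\ell/\tell\cong\pi_1(G)$. See
\cite[Chapter~V]{BtD}.

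For the rest of this section, $G$ and $M$ are as in
Theorem~\ref{thm:coadj}. Choose simple roots $\eta_1,\dots,\eta_r$, with
reflections $s_1,\dots,s_r$. Their coroots are a basis of $\tell$, which
has finite index in $\ell$. The fixed point set $M^T=M\cap\ft^*$ is an
orbit of the Weyl group $W$. The manifold $M$ is a smooth projective
variety, homogeneous under $G_\C$. Let $B\subset G_\C$ be the Borel
subgroup given by the simple roots, and let $P_j=B\cup Bs_jB$. The
Bruhat decomposition has the following properties; see
\cite[Chapter~8]{Sp} and~\cite{BGG}.
\smallskip

\NI(B1) The orbits $C_p=Bp$, $p\in M^T$, are complex affine spaces that
partition $M$. The closure $X_p$ of $C_p$ is a subvariety, the union of
$C_p$ and cells of smaller dimension. If $Y$ is a closed union of cells,
the classes $[X_p]$ with $X_p\subset Y$ are a basis of $H_*(Y)$.
\smallskip

\NI(B2) The set $P_j$ is a subgroup containing $G_{\eta_j}$, and
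$\phi_{\eta_j}$ identifies $SU(2)/S^1=\CP^1$ with $P_j/B$. Moreover,
$P_jC_p=C_p\cup C_{s_jp}$.
\smallskip

\NI(B3) If $s_jp\ne p$, the complex dimensions of $C_p$ and $C_{s_jp}$
differ by one. When $C_p$ is the smaller cell, the action map
$Bs_jB\times_BC_p\to C_{s_jp}$ is a homeomorphism.
\smallskip

We shall also use the hard Lefschetz theorem \cite[Chapter~0, \S7]{GH}.
If $n=\dim_\C M$ and $\kappa$ is a K\"ahler class, it says that
$\kappa^m:H^{n-m}(M;\R)\to H^{n+m}(M;\R)$ is bijective for all $m\ge0$.
Consequently $H^*(M;\R)$ is generated over $\R[\kappa]$ by the primitive
classes, that is, by the $x\in H^{n-m}(M;\R)$, $m\geq 0$, with
$\kappa^{m+1}x=0$.
\MS

Let $p\in M^T$, and let $k$ be the real dimension of $X_p$. Since $T$
preserves $X_p$, evaluation is a map of pairs
$\ev:(\Hh\times X_p,T\times X_p)\to(M,X_p)$. Define the {\bf sweep}
homomorphism by
$$
S_p:H_2(\Hh,T)\longrightarrow H_{k+2}(M,X_p)=H_{k+2}(M),\qquad
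S_p(c)=\ev_*(c\times[X_p]).
$$
The two groups on the right agree because $X_p$ has no homology above
degree $k$.

Each simple coroot bounds an explicit disc. On the closed unit disc
$D\subset\C$, put
$$
u_j(z)=\phi_{\eta_j}\begin{pmatrix} z&-\sqrt{1-|z|^2}\\
\sqrt{1-|z|^2}&\bar z\end{pmatrix}.
$$
This defines a class $[u_j]\in H_2(\Hh,T)$ with
$\partial[u_j]=\eta_j^\vee$.

\begin{lemma}\label{le:sweep}
Let $p\in M^T$.
\smallskip

\NI{\rm(i)} $S_p$ vanishes on the image of $H_2(\Hh)$.
\smallskip

\NI{\rm(ii)} Suppose that $q=s_ip$ satisfies $\dim C_q>\dim C_p$. Then
the coefficient of $[X_q]$ in $S_p[u_j]$ is $\pm1$ if $j=i$, and is $0$
otherwise.
\end{lemma}

The proof of (i) is Blanchard's argument~\cite{Bl}, which is also the
one used in \cite[\S2]{MM}; Lalonde and McDuff~\cite{LM} study such
vanishing statements for Hamiltonian groups. Part (ii) is one step of
the Bott--Samelson construction~\cite{BS}, and is a geometric form of
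the rule for left divided differences of Schubert classes
(compare~\cite{Ty}). Before proving the lemma we show how it gives the
theorem.
\MS

\NI{\bf Proof of Theorem~\ref{thm:coadj}.}
Suppose that the loop $\la\in\ell$ contracts in $\Hh$, so that
$\la=\partial c$ for some $c\in H_2(\Hh,T)$. Write
$N\la=\sum_j a_j\eta_j^\vee$ with integers $a_j$ and $N>0$. The class
$Nc-\sum_j a_j[u_j]$ has zero boundary, and so comes from $H_2(\Hh)$. By
Lemma~\ref{le:sweep}(i),
\begin{equation}\label{eq:main}
N\,S_p(c)=\sum_j a_j\,S_p[u_j]\qquad\text{for all }p\in M^T.
\end{equation}

Fix $i$. The reflection $s_i$ moves some $p\in M^T$. Otherwise the
$W$-invariant set $M^T$ would annihilate $W\eta_i^\vee$, which spans the
Cartan subalgebra of a simple ideal of $\fg$ \cite[\S10.4]{Hum}, and
that ideal would act trivially on $M$. By (B3), after exchanging $p$ and
$q=s_ip$ if necessary, we have $\dim C_q>\dim C_p$. The coefficient of
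$[X_q]$ on the right of~\eqref{eq:main} is then $\pm a_i$, by
Lemma~\ref{le:sweep}(ii). Hence $N$ divides $a_i$. This holds for every
$i$, so $\la\in\tell$ and $\la$ contracts in $G$.
\QED

\NI{\bf Proof of Lemma~\ref{le:sweep} (i).}
Represent a class in $H_2(\Hh)$ by a map from a closed connected
oriented surface $\Sigma$, and let $f:\Sigma\times M\to M$ be the
associated map. Since $M$ has no odd cohomology, we may write
$$
f^*x=1\times x+\sigma\times\theta(x),\qquad x\in H^*(M;\R),
$$
where $\sigma\in H^2(\Sigma;\R)$ is the orientation class. As $f^*$ is
multiplicative, $\theta$ is a derivation of degree $-2$. The swept class
$f_*([\Sigma]\times[X_p])$ pairs with $x$ to give
$\langle\theta(x),[X_p]\rangle$, and $H_*(M)$ is torsion free. It is
therefore enough to show that $\theta=0$.

The constant $\theta(\kappa)$ is zero, because
$0=\theta(\kappa^{n+1})=(n+1)\kappa^n\theta(\kappa)$. Thus $\theta$ is
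$\R[\kappa]$-linear. If $x\in H^{n-m}(M;\R)$ is primitive, then
$\kappa^{m+2}\theta(x)=\theta(\kappa^{m+2}x)=0$. Since $\theta(x)$ has
degree $n-m-2$, the hard Lefschetz theorem gives $\theta(x)=0$. Hence
$\theta=0$.
\QED

\NI{\bf Proof of Lemma~\ref{le:sweep} (ii).}
The class $S_p[u_j]$ is the image of $[D]\times[X_p]$ under the map
$$
f_j:D\times X_p\longrightarrow M,\qquad f_j(z,x)=u_j(z)x .
$$
By (B2), $f_j$ takes values in $X_p\cup X_{s_jp}$. By (B1) and (B3),
this set has no cell of real dimension $k+2$ except possibly $C_{s_jp}$.
So $S_p[u_j]$ is a multiple, possibly zero, of $[X_{s_jp}]$. If $j\ne i$
then $s_jp\ne q$, because $s_jp-p$ is a multiple of $\eta_j$ while $q-p$
is a nonzero multiple of $\eta_i$. This settles the case $j\ne i$.

Now let $j=i$, and write $D^\circ$ for the open disc. If $z\in\partial D$,
then $f_i(z,x)$ lies in $X_p$, which misses $C_q$. If
$x\in X_p\smallsetminus C_p$, then $x$ lies outside the $P_i$-invariant
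set $C_p\cup C_q$, and so does $f_i(z,x)$. Therefore
$f_i^{-1}(C_q)\subset D^\circ\times C_p$.

The map $z\mapsto[z:\sqrt{1-|z|^2}\,]$ is a homeomorphism from $D^\circ$
onto $\CP^1\smallsetminus\{[1:0]\}=Bs_iB/B$. Thus $u_i|_{D^\circ}$ is a
section of $Bs_iB\to Bs_iB/B$, and it identifies $D^\circ\times C_p$
with $Bs_iB\times_BC_p$. By (B3), $f_i$ maps $D^\circ\times C_p$
homeomorphically onto $C_q$. The coefficient of $[X_q]$ is the degree of
$f_i$ over a point of $C_q$, and so equals $\pm1$.
\QED

\NI{\bf Proof of Proposition~\ref{prop:semifree}.}
Take a shortest vector $\la$ in the given nonzero coset of $\tell$ in
$\ell$. For each root $\eta$, the inequalities
$|\la\pm\eta^\vee|\ge|\la|$ say that $|\eta(\la)|\le1$. Hence the circle
$t\mapsto\exp(t\la)$ acts on $\fg^*$ with weights in $\{0,\pm1\}$, and
is free away from its fixed points. It does not fix all of $M$, since
$\la\ne0$ and $G$ acts effectively.
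\QED

\section{Lie group actions}\label{sec:lie}

We turn to Theorems~\ref{thm:local} and~\ref{thm:two}. In both we may
replace $G$ by its identity component. Choose a maximal torus
$T\supset\La$, and let $\la\in\ell$ be a primitive vector generating
$\La$. Since $\La$ is inessential, $\la\in\tell$.

The reversing element comes from the following lemma, whose proof closes
the section. It is essentially \cite[Lemma~3.1(a)]{MT}, together with
the use made of it there.

\begin{lemma}\label{le:roots}
Suppose that $\la\in\tell$ and that $\eta(\la)\le2$ for every root
$\eta$. Then the subgroup generated by the $G_\eta$ with $\eta(\la)=2$
contains an element $g$ such that $\Ad(g)\la=-\la$.
\end{lemma}

To check the hypothesis, we compare $\eta(\la)$ with the {\bf weights}
at a point $p\in M^\La$, meaning the weights of $\La$ on
$T_pM\otimes\C$. By linearization, if $m\ne0$ is such a weight, then
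points arbitrarily close to $p$ have stabilizer of order $|m|$ in $\La$.

\begin{lemma}\label{le:weights}
Let $G$ act effectively on a connected manifold $M$, let $p\in M^\La$,
and let $\eta$ be a root.
\smallskip

\NI{\rm(i)} If $G_\eta$ does not fix $p$, then $\eta(\la)$ is a weight
at $p$.
\smallskip

\NI{\rm(ii)} If $G_\eta$ fixes $p$, then $\eta(\la)$ is a difference of
two weights at $p$.
\end{lemma}

Part (i) is implicit in~\cite{MT}, and the idea of applying it at an
extremum of a component of the moment map also comes from there. The
case analysis disappears because of part (ii), and because we choose
that component to be a coroot.
\MS

\NI{\bf Proof of Lemma~\ref{le:weights}.}
The infinitesimal action $\fg_\C\to T_pM\otimes\C$ is $\La$-equivariant.
If it kills $E_\eta$, then it kills the real and imaginary parts of
$E_\eta$, and so $G_\eta$ fixes $p$. This proves (i).

In case (ii), the stabilizer of $p$ contains both $\La$ and $G_\eta$. It
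acts faithfully on $T_pM$, since $G$ preserves a Riemannian metric and
an isometry of a connected manifold is determined by its value and
derivative at one point. Hence $E_\eta$ acts on $T_pM\otimes\C$ by a
nonzero operator. This operator shifts weights by $\eta(\la)$.
\QED

\NI{\bf Proof of Theorem~\ref{thm:local}.}
At each point of $F$ the weights lie in $\{0,\pm1\}$. Let $\eta$ be a
root with $\eta(\la)\ge2$. By Lemma~\ref{le:weights}(i), $G_\eta$ fixes
every point of $F$. By Lemma~\ref{le:weights}(ii), $\eta(\la)=2$. Thus
Lemma~\ref{le:roots} applies, and the element it provides reverses $\La$
and fixes every point of $F$.
\QED

\NI{\bf Proof of Theorem~\ref{thm:two}.}
The commutator subgroup of $G$ contains every $G_\eta$, and it contains
$\La$ since $\la\in\tell$. Like every symplectic action of a compact
semisimple group, its action has an equivariant moment map $\Phi$
\cite[\S26]{CdS}.

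Fix a root $\eta$. The function $h=\langle\Phi,\eta^\vee\rangle$
generates a nontrivial circle action, so one of its two extreme values
is nonzero. The set $Z$ where this value is attained is a union of fixed
components of that action. It is therefore a closed symplectic
submanifold, and it is preserved by $\La$. A point $p$ at which
$\langle\Phi,\la\rangle|_Z$ is maximal is fixed by $\La$. It is not
fixed by $G_\eta$, because $h(n_\eta p)=-h(p)\ne h(p)$. By
Lemma~\ref{le:weights}(i), $\eta(\la)$ is a weight at $p$, so the
isotropy hypothesis gives $\eta(\la)\le2$. Since $\eta$ was arbitrary,
Lemma~\ref{le:roots} applies.
\QED

\NI{\bf Proof of Lemma~\ref{le:roots}.}
We use the familiar device of shortening a sum of roots. Write
$\la=\beta_1^\vee+\dots+\beta_m^\vee$ as a sum of as few coroots as
possible, with repetitions allowed. Two coroots with negative inner
product add up to a coroot or to zero \cite[\S9.4]{Hum}. By minimality,
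then, $\beta_i(\beta_j^\vee)\ge0$ for all $i$ and $j$. But
$$
2\;\ge\;\beta_i(\la)\;=\;2+\sum_{j\ne i}\beta_i(\beta_j^\vee).
$$
Hence $\beta_i(\la)=2$, and $\beta_i(\beta_j^\vee)=0$ for $j\ne i$. The
reflection $s_{\beta_i}$ therefore negates $\beta_i^\vee$ and fixes the
other summands, and we may take $g=n_{\beta_1}\cdots n_{\beta_m}$.
\QED

\end{document}
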